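\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\E}{\mathsf{E}}
\DeclareMathOperator{\Var}{\mathsf{Var}}
\DeclareMathOperator{\WE}{\mathsf{WE}}
\DeclareMathOperator{\CWE}{\mathsf{CWE}}
\DeclareMathOperator{\CCWE}{\mathsf{CCWE}}
\DeclareMathOperator{\supp}{supp}

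\begin{document}

\title{Short Proofs for Correlated Equilibria in Large Anonymous Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koessler, Scarsini, and Tomala proved two main results on correlation in nonatomic games. First, Bayes correlated Wardrop equilibria describe the limits of Bayes correlated equilibria of games with many small players. Second, under complete information and a convex potential, coarse correlated Wardrop equilibria are mixtures of Wardrop equilibria, all with the same costs. We give short, self-contained proofs of both results in their original generality. For the first, one estimate on the average gain from a deviation yields both directions, because averaging loses nothing when players are treated symmetrically. For the second, we test two coarse correlated equilibria against each other. This shows that costs are constant on their supports, and the equilibrium property follows at once. Neither proof involves a constrained optimization problem, a separation theorem, or an approximation by finite supports.

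\medskip\noindent\textsc{Keywords}: Bayes correlated equilibrium, coarse correlated equilibrium, nonatomic games, no-regret, paramonotonicity, potential games, Wardrop equilibrium.
\end{abstract}

\section{Introduction}
\label{se:intro}

A navigation service that sends private advice to many drivers can correlate their routes with one another and with the condition of the roads. Each driver cares only about aggregate traffic and has almost no effect on it, so it is convenient to replace the drivers with a continuum. Two questions then arise. Does the continuum model describe what can be achieved with finitely many drivers? And when can correlation achieve anything that selfish routing does not?

\citet{KST}, henceforth KST, answer both questions for anonymous games with several populations and continuous costs. This note gives simpler proofs of their two answers.

The first answer is that Bayes correlated Wardrop equilibria are the limits of approximate Bayes correlated equilibria as the players' weights vanish, and that deterministic flows correspond to conditionally independent recommendations (their Propositions~1--3, our Proposition~\ref{pr:convergence}). The hard direction is the approximation of a given nonatomic equilibrium. KST reduce it to equilibria with finite support, using the theorems of Kuhn and Carath\'eodory and a separation theorem. They then round the flows, and treat deterministic flows by a second construction. We use one construction, and obtain its incentive constraints from the estimate that proves the easy direction. That estimate concerns the average gain from a deviation in a population. Under a symmetric rule, every player's gain equals this average.

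The second answer is that a convex potential makes correlation useless under complete information (their Proposition~4, our Proposition~\ref{pr:potential}). KST identify Wardrop equilibria with minimizers of the potential and show that coarse correlated equilibria are carried by these minimizers. They then prove uniqueness of costs, using saddle points of a Lagrangian and the relative interior of the equilibrium set. We reverse the order. Adding the inequalities of two coarse correlated equilibria shows that the whole cost vector is constant on their supports. When costs are constant, obedience simply says that only the cheapest actions are used.

\subsection*{Related literature}

The solution concepts go back to \citet{War}, \citet{Aum}, \citet{MouVia}, and \citet{BerMor}. Limits of Nash equilibria of congestion games are studied by \citet{Com}.

The averaging argument and the variance bound in the forward direction of Proposition~\ref{pr:convergence} are those of KST. The device of drawing a flow and then sampling recommendations independently is also known. It is used for mean field games by \citet{CamFis} and \citet{Mul}, and by KST for deterministic flows; see \citet{Rud} for its link with symmetric correlated equilibria of finite games. The closest result outside KST is that of \citet{CamFis}, who prove both directions in a dynamic model with one population, by weak convergence and coupling arguments. Our simplification lies in the verification. We never compare an individual with a representative player of the limit game, and we never condition the flow on an individual's recommendation. The converse needs no incentive estimate of its own.

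The shortest route to Proposition~\ref{pr:potential} that we can assemble from earlier work has three steps. One characterizes Wardrop equilibria as minimizers of the potential \citep{San}. One compares a coarse correlated equilibrium with a minimizer, as KST do following \citet{Ney}. Finally, in place of the Lagrangian argument, one uses the fact that the gradient is constant on the solution set of a convex program \citep{Man}. Our proof keeps only the elementary observation behind the last step (Lemma~\ref{le:para}) and gets both conclusions from one double integral. It needs neither the existence nor the characterization of minimizers.

The property in Lemma~\ref{le:para} appears in \citet{Bru} and is called paramonotonicity; see \citet{Cen} and \citet{Ius}. Adding two variational inequalities is the classical way to prove uniqueness of equilibrium \citep{Ros,Daf}, and \citet{Ui} uses monotonicity to study correlated equilibria of games with finitely many players. Inequality~\eqref{eq:EVI} below is an expected variational inequality in the sense of \citet{Zha}, who also relate such inequalities to concave optimization. We claim only the way these tools are combined.

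\subsection*{Organization of the paper}

Section~\ref{se:model} recalls the model. Section~\ref{se:convergence} proves the convergence theorem and Section~\ref{se:potential} the theorem on potential games; the two proofs are independent. Section~\ref{se:no-regret} derives the consequence for no-regret play. Symbols are collected in Appendix~\ref{se:symbols}.

\subsection*{Notation}

We write $\Delta(X)$ for the Borel probability measures on a compact metric space $X$, endowed with the weak$^*$ topology, and $\delta_x$ for the unit mass at $x$. A nonnegative continuous function whose $\mu$-integral is at most zero vanishes on the support $\supp\mu$. The Euclidean inner product is $\ip{\cdot}{\cdot}$, and $\|\cdot\|$ is the maximum norm.

\section{Nonatomic games and their equilibria}
\label{se:model}

The definitions in this section are those of KST, written in a form suited to our proofs.

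\begin{definition}
A \emph{Bayesian nonatomic game} $\Gamma$ has a finite set $\K$ of populations and a finite set $\Theta$ of states, with a prior $p$ of full support. Population $k$ has mass $\gamma^k>0$ and a finite action set $\A^k$. The set of \emph{flows} is
\[
\Y\coloneqq\Big\{y=(y^k_a)_{k\in\K,\,a\in\A^k} : y\ge0,\ \sum_{a\in\A^k}y^k_a=\gamma^k\text{ for all }k\Big\}.
\]
Action $a$ costs $c^k_a(y,\theta)$ to a member of population $k$, where $c^k_a\colon\Y\times\Theta\to\R$ is continuous.
\end{definition}

An \emph{outcome} is a map $\mu\colon\Theta\to\Delta(\Y)$. Convergence of outcomes means weak$^*$ convergence in every state. For $a,b\in\A^k$, set
\begin{equation}
\label{eq:R}
R^k_{ab}(\mu)\coloneqq\sum_{\theta\in\Theta}p(\theta)\int y^k_a\big[c^k_a(y,\theta)-c^k_b(y,\theta)\big]\dd\mu(y\mid\theta).
\end{equation}
This is the total regret, in population $k$, for having played $a$ rather than $b$. The integrand is continuous, so $R^k_{ab}$ is continuous in $\mu$.

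\begin{definition}
An outcome $\mu$ is a \emph{Bayes correlated Wardrop equilibrium} (BCWE) if $R^k_{ab}(\mu)\le0$ for all $k$ and all $a,b\in\A^k$. It is a \emph{Bayes deterministic Wardrop equilibrium} (BDWE) if, in addition, every $\mu(\cdot\mid\theta)$ is a unit mass.
\end{definition}

When there is a single state, we drop $\theta$ and call $\Gamma$ a \emph{nonatomic game}.

\begin{definition}
In a nonatomic game, a BCWE is called a \emph{correlated Wardrop equilibrium} (CWE). A flow $y$ is a \emph{Wardrop equilibrium} (WE) if $y^k_a>0$ implies $c^k_a(y)\le c^k_b(y)$ for all $b\in\A^k$. A distribution $\mu\in\Delta(\Y)$ is a \emph{coarse correlated Wardrop equilibrium} (CCWE) if $\sum_aR^k_{ab}(\mu)\le0$ for all $k$ and $b\in\A^k$, that is, if
\begin{equation}
\label{eq:CCWE}
\int\sum_{a\in\A^k}y^k_a\,c^k_a(y)\dd\mu(y)\le\gamma^k\int c^k_b(y)\dd\mu(y).
\end{equation}
\end{definition}

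At a WE every integrand in \eqref{eq:R} is nonpositive. Hence the three equilibrium sets satisfy
\begin{equation}
\label{eq:inclusions}
\Delta(\WE(\Gamma))\subseteq\CWE(\Gamma)\subseteq\CCWE(\Gamma).
\end{equation}

\section{Convergence of finite games}
\label{se:convergence}

An $n$-player version $\Gamma^n$ of $\Gamma$ partitions the players into sets $I^k$, $k\in\K$. Player $i\in I^k$ has a weight $w_i$ and chooses $s_i\in\A^k$. The weights in $I^k$ add up to $\gamma^k$, and $\bar w_n$ is the largest weight in the game. A profile $s$ generates the flow
\[
y^k_a(s)\coloneqq\sum_{i\in I^k}w_i\,\ind\{s_i=a\},
\]
and player $i\in I^k$ pays $c^k_{s_i}(y(s),\theta)$.

A \emph{rule} $\beta$ assigns to each state a distribution $\beta(\cdot\mid\theta)$ of recommended profiles. Its outcome is the law of $y(s)$ given $\theta$. With $(\theta,s)$ drawn according to $p$ and $\beta$, the gain of player $i\in I^k$ from playing $b$ whenever $a$ is recommended is
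\begin{equation}
\label{eq:G}
G_i(a,b)\coloneqq\E\Big[\ind\{s_i=a\}\Big(c^k_a\big(y(s),\theta\big)-c^k_b\big(y(b,s_{-i}),\theta\big)\Big)\Big].
\end{equation}

\begin{definition}
For $\varepsilon\ge0$, a rule is an \emph{$\varepsilon$-Bayes correlated equilibrium} ($\varepsilon$-BCE) if $G_i(a,b)\le\varepsilon$ for all $i,a,b$. A $0$-BCE is called a BCE. A rule is \emph{conditionally independent} if every $\beta(\cdot\mid\theta)$ is a product distribution.
\end{definition}

Part~(a) of the next proposition contains Propositions~1 and~2 of KST, which are the case $\varepsilon_n=0$. Part~(b) contains both parts of their Proposition~3.

\begin{proposition}
\label{pr:convergence}
Let $\Gamma$ be a Bayesian nonatomic game.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that $\bar w_n\to0$ and $\varepsilon_n\to0$, and let $\mu^n$ be the outcome of an $\varepsilon_n$-BCE $\beta^n$ of $\Gamma^n$. Every accumulation point of $(\mu^n)$ is a BCWE. If the rules $\beta^n$ are conditionally independent, every accumulation point is a BDWE.
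\item Let $\mu$ be a BCWE. Suppose that, for each $k$, the game $\Gamma^n$ has $n^k\to\infty$ players in population $k$, each of weight $\gamma^k/n^k$. There are $\varepsilon_n\searrow0$ and $\varepsilon_n$-BCE $\beta^n$ of $\Gamma^n$ whose outcomes converge to $\mu$. If $\mu$ is a BDWE, the $\beta^n$ can be taken conditionally independent.
\end{enumerate}
\end{proposition}

Both parts rest on one lemma, which holds for all rules. Let $\omega(t)$ be the maximum of $|c^k_b(y,\theta)-c^k_b(z,\theta)|$ over all $k,b,\theta$ and all flows with $\|y-z\|\le t$. By uniform continuity, $\omega(t)\to0$ as $t\to0$.

\begin{lemma}
\label{le:average}
For every rule of $\Gamma^n$, with outcome $\mu^n$, and all $k$ and $a,b\in\A^k$,
\[
\Big|\sum_{i\in I^k}w_i\,G_i(a,b)-R^k_{ab}(\mu^n)\Big|\le\gamma^k\omega(\bar w_n).
\]
\end{lemma}

\begin{proof}
Since $\|y(b,s_{-i})-y(s)\|\le\bar w_n$, replacing $y(b,s_{-i})$ by $y(s)$ in \eqref{eq:G} changes $G_i(a,b)$ by at most $\omega(\bar w_n)$. After this replacement the weighted sum is exactly $R^k_{ab}(\mu^n)$, because $\sum_{i\in I^k}w_i\ind\{s_i=a\}=y^k_a(s)$.
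\end{proof}

We also note that, under any product distribution of profiles,
\begin{equation}
\label{eq:variance}
\Var\big[y^k_a(s)\big]=\sum_{i\in I^k}w_i^2\Var\big[\ind\{s_i=a\}\big]\le\gamma^k\bar w_n.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pr:convergence}]
(a) Let $\mu^n\to\mu$ along a subsequence. Lemma~\ref{le:average} gives $R^k_{ab}(\mu^n)\le\gamma^k(\varepsilon_n+\omega(\bar w_n))$, so $R^k_{ab}(\mu)\le0$. The variance of a coordinate is weak$^*$ continuous on $\Delta(\Y)$. Under conditional independence, \eqref{eq:variance} therefore shows that every coordinate has variance zero under $\mu(\cdot\mid\theta)$, which is thus a unit mass.

\smallskip
(b) For $x\in\Y$, let $\pi^n_x$ be the product distribution under which each player in $I^k$ plays $a$ with probability $x^k_a/\gamma^k$. Define
\[
\beta^n(s\mid\theta)\coloneqq\int\pi^n_x(s)\dd\mu(x\mid\theta),
\]
and let $\mu^n$ be its outcome. If $\mu$ is a BDWE, this rule is conditionally independent.

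Under $\pi^n_x$ the flow $y(s)$ has mean $x$, so by \eqref{eq:variance} it tends to $x$ in probability. For continuous $f\colon\Y\to\R$, bounded convergence gives
\[
\int f\dd\mu^n(\cdot\mid\theta)=\int\E_{\pi^n_x}\big[f(y(s))\big]\dd\mu(x\mid\theta)\longrightarrow\int f(x)\dd\mu(x\mid\theta).
\]
Hence $\mu^n\to\mu$.

Exchanging two players of the same population changes neither $\beta^n$ nor the flow. So $G_i(a,b)$ is the same for all $i\in I^k$, and the sum in Lemma~\ref{le:average} equals $\gamma^kG_i(a,b)$. Consequently
\[
G_i(a,b)\le\frac{R^k_{ab}(\mu^n)}{\gamma^k}+\omega(\bar w_n)\longrightarrow\frac{R^k_{ab}(\mu)}{\gamma^k}\le0.
\]
There are finitely many triples $(k,a,b)$, so $\eta_n\coloneqq\max\{0,\max_{i,a,b}G_i(a,b)\}$ tends to zero. Take $\varepsilon_n\coloneqq1/n+\sup_{m\ge n}\eta_m$.
\end{proof}

With a single state, part~(a) shows in particular that mixed Nash equilibria accumulate only at Wardrop equilibria. In part~(b), the probability that a given player is recommended a given action does not depend on $n$. The conclusion therefore also holds if gains are measured conditionally on the recommendation received. The error $\varepsilon_n$ itself cannot be removed.

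\begin{example}
Take one state, one population of mass $1$, and two actions with costs $c_a(y)=0$ and $c_b(y)=-y_b$. The flow with $y_b=0$ is a WE. For a player of positive weight, however, $b$ is strictly dominant, so every exact BCE has $y_b=1$.
\end{example}

\section{Correlation in games with a convex potential}
\label{se:potential}

From now on there is a single state, and $c(y)$ denotes the vector $(c^k_a(y))_{k,a}$.

\begin{definition}
\label{de:potential}
A nonatomic game has a \emph{convex potential} if there is a continuously differentiable convex function $\Phi$, defined on an open convex neighborhood $\widehat\Y$ of $\Y$, such that $\nabla\Phi=c$ on $\Y$.
\end{definition}

The next result is Proposition~4 of KST. They assert uniqueness for the costs of the actions in use; the proof below gives it for all actions.

\begin{proposition}
\label{pr:potential}
Let $\Gamma$ be a nonatomic game with a convex potential. Then
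\begin{equation}
\label{eq:sets}
\CCWE(\Gamma)=\CWE(\Gamma)=\Delta(\WE(\Gamma)),
\end{equation}
and the cost vector $c(y)$ is the same at every $y\in\WE(\Gamma)$.
\end{proposition}

The potential enters only through the following classical fact, whose proof we include.

\begin{lemma}
\label{le:para}
If $\Gamma$ has a convex potential, then $\ip{c(y)-c(z)}{y-z}\ge0$ for all $y,z\in\Y$, with equality only if $c(y)=c(z)$.
\end{lemma}

\begin{proof}
By convexity, $D(u,y)\coloneqq\Phi(u)-\Phi(y)-\ip{c(y)}{u-y}$ is nonnegative for $u\in\widehat\Y$ and $y\in\Y$. The inner product in the statement equals $D(z,y)+D(y,z)$. If it is zero, then $D(\cdot,y)$ attains its minimum over the open set $\widehat\Y$ at $z$. Its gradient there, $c(z)-c(y)$, must vanish.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:potential}]
Let $\mu$ and $\nu$ be CCWE, possibly equal. Multiplying \eqref{eq:CCWE} by $z^k_b/\gamma^k$ and summing over $b$ and $k$, we obtain
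\begin{equation}
\label{eq:EVI}
\int\ip{c(y)}{y-z}\dd\mu(y)\le0\qquad\text{for all }z\in\Y.
\end{equation}
Integrate this against $\nu(\mathrm{d}z)$, and add the same inequality with the roles of $\mu$ and $\nu$ exchanged:
\[
\iint\ip{c(y)-c(z)}{y-z}\dd\mu(y)\dd\nu(z)\le0.
\]
By Lemma~\ref{le:para} and continuity, $c(y)=c(z)$ for all $y\in\supp\mu$ and $z\in\supp\nu$. Taking for $\mu$ and $\nu$ the unit masses at two WE proves uniqueness of costs.

Taking $\nu=\mu$ shows that $c$ equals a constant $\bar c$ on $\supp\mu$. Let $b$ be a cheapest action of population $k$ under $\bar c$. Then \eqref{eq:CCWE} reads
\[
\int\sum_{a\in\A^k}y^k_a\,(\bar c^k_a-\bar c^k_b)\dd\mu(y)\le0.
\]
All terms are nonnegative, so they vanish on $\supp\mu$. Thus every $y\in\supp\mu$ uses only cheapest actions under $\bar c=c(y)$, and is a WE. Together with \eqref{eq:inclusions}, this proves \eqref{eq:sets}.
\end{proof}

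The same proof applies to every game that satisfies the conclusion of Lemma~\ref{le:para}. This includes all games with a strictly monotone cost map, whether or not they have a potential.

Definition~\ref{de:potential} asks for convexity on the domain of $\Phi$, and not merely on $\Y$. The statement about costs requires this reading.

\begin{example}
With one population of mass $1$ and two actions, let $\Phi(y)=(y_a+y_b-1)y_a$. On $\Y$ we have $\Phi=0$ and $c_a(y)=c_b(y)=y_a$. Every flow is a WE, and the equilibrium cost takes every value in $[0,1]$.
\end{example}

For completeness, we note that \eqref{eq:sets} alone survives if $\Phi$ is convex only on $\Y$, by the argument of KST. Let $z$ minimize $\Phi$ on $\Y$. Since $0\le\Phi(y)-\Phi(z)\le\ip{c(y)}{y-z}$, inequality \eqref{eq:EVI} forces every flow in $\supp\mu$ to be a minimizer. At a minimizer, shifting mass from a used action $a$ to $b$ cannot lower $\Phi$, so $c^k_a\le c^k_b$.

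We now return to finite games. A rule of $\Gamma^n$ is a \emph{coarse correlated equilibrium} if $\sum_aG_i(a,b)\le0$ for all $i$ and $b$. Every correlated equilibrium has this property, so the following statement contains Corollary~2 of KST.

\begin{corollary}
Suppose that $\Gamma$ has a convex potential and that $\bar w_n\to0$. If $\mu^n$ is the outcome of a coarse correlated equilibrium of $\Gamma^n$, then all accumulation points of $(\mu^n)$ lie in $\Delta(\WE(\Gamma))$.
\end{corollary}

\begin{proof}
Summing Lemma~\ref{le:average} over $a$ gives $\sum_aR^k_{ab}(\mu^n)\le|\A^k|\gamma^k\omega(\bar w_n)\to0$. Every accumulation point is thus a CCWE, and Proposition~\ref{pr:potential} applies.
\end{proof}

\section{No-regret sequences}
\label{se:no-regret}

Given flows $y(1),y(2),\dots$, let $\mu_T\coloneqq\frac1T\sum_{t=1}^T\delta_{y(t)}$. The sequence has \emph{no regret} if $\limsup_T\sum_aR^k_{ab}(\mu_T)\le0$ for all $k$ and $b\in\A^k$. We recover Corollary~3 of KST, which extends a result of \citet{Blu} on routing games.

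\begin{corollary}
Suppose that $\Gamma$ has a convex potential and that $(y(t))$ has no regret. Then all accumulation points of $(\mu_T)$ lie in $\Delta(\WE(\Gamma))$. Moreover, $\frac1T\sum_{t=1}^T\|c(y(t))-\bar c\|\to0$, where $\bar c$ is the Wardrop cost vector.
\end{corollary}

\begin{proof}
By continuity of $R^k_{ab}$, each accumulation point $\mu$ is a CCWE. Proposition~\ref{pr:potential} gives $\mu\in\Delta(\WE(\Gamma))$ and $\int\|c-\bar c\|\dd\mu=0$. As $\Delta(\Y)$ is compact, $\int\|c-\bar c\|\dd\mu_T\to0$.
\end{proof}

\appendix

\section{List of symbols}
\label{se:symbols}

\begin{tabular}{p{.14\textwidth}p{.78\textwidth}}
$\A^k$, $\gamma^k$ & actions and mass of population $k\in\K$\\
$c^k_a$, $c$ & cost of action $a$ in population $k$; vector of all costs\\
$G_i(a,b)$ & gain of player $i$ from replacing $a$ by $b$, see \eqref{eq:G}\\
$I^k$ & players of $\Gamma^n$ in population $k$\\
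$R^k_{ab}$ & regret of population $k$, see \eqref{eq:R}\\
$s$, $y(s)$ & action profile and the flow it generates\\
$w_i$, $\bar w_n$ & weight of player $i$; largest weight in $\Gamma^n$\\
$\Y$, $\widehat\Y$ & set of flows; open neighborhood on which $\Phi$ is defined\\
$\beta$, $\mu$ & recommendation rule; outcome\\
$\Theta$, $p$ & states and prior\\
$\pi^n_x$ & independent recommendations with mean flow $x$\\
$\Phi$ & potential, see Definition~\ref{de:potential}\\
$\omega$ & modulus of continuity of the costs
\end{tabular}

\end{document}
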